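\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[textwidth=155mm,textheight=215mm,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}

\title[Bulging of Escaping Fatou Components]{Bulging of Escaping Fatou Components:\\ Arbitrary Perturbations and the Limits of the Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider holomorphic skew products $F(z,w)=(f(z)+r(z,w),g(w))$ of $\CC^2$ near the invariant fiber $\{w=0\}$. For a polynomial $f$, an attracting fiber, and an arbitrary entire perturbation $r$, we characterize bulging of the basin at infinity by the Taylor coefficients of $r$, and we show that the basin is either bulging or nowhere bulging. Potthink proved this when $r$ is a polynomial in $z$. We extend the classification to Siegel fibers and, for polynomial $g$, to all invariant fibers. An example shows that the dichotomy can fail over a repelling fixed point of a transcendental $g$. Finally, for transcendental $f$, we determine exactly which escaping Fatou components can be made partially bulging over an attracting fiber.
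\end{abstract}
\maketitle

\section{Introduction}

A skew product is a holomorphic self-map of $\CC^2$ whose second component depends only on the second variable. If that component has a fixed point, which we place at the origin, the map takes the form
\begin{equation}\label{eq:skew}
F(z,w)=(f(z)+r(z,w),g(w)),\qquad g(0)=0,\quad r(z,0)\equiv0 .
\end{equation}
Throughout, $f$ and $g$ are nonconstant entire functions and $r$ is holomorphic on $\CC^2$. On the \emph{invariant fiber} $\{w=0\}$, the map $F$ acts as the \emph{fiber map} $f$, and $r$ is called the \emph{perturbation}. The fiber is \emph{attracting} if $|g'(0)|<1$. The Fatou set $\F(F)$ and the Julia set $\J(F)$ are taken with respect to the one-point compactification of $\CC^2$.

A basic question is how much of the Fatou set of $f$ stays stable in two dimensions. We use the following terminology of Potthink.

\begin{definition}[{\cite[Definition 1.1]{Pot26}}]
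A Fatou component $U$ of $f$ is \emph{bulging} if $U\times\{0\}\subset\F(F)$, \emph{nowhere bulging} if $U\times\{0\}\subset\J(F)$, and \emph{partially bulging} in the remaining case.
\end{definition}

Over an attracting fiber, periodic components with bounded orbits are bulging, by work of Lilov \cite{Lil04} and Ji \cite{Ji20}; see Peters and Raissy \cite{PR19} for Siegel fibers. Benini, Potthink, and Raissy \cite{BPR25} constructed a Baker domain that is not bulging, and they gave growth conditions on $r$ under which it does bulge. Potthink and Raissy \cite{PR26} showed that every component with unbounded orbits fails to bulge for a suitable $r$. The closest earlier result is \cite[Theorem 1.2]{Pot26}. To state it, write
\[
r(z,w)=\sum_{j\ge0}\sum_{k\ge1}c_{jk}z^jw^k,\qquad \ell\coloneqq\sup\{j\mid c_{jk}\neq0\text{ for some }k\},
\]
and let $m\ge1$ be the order of the zero of $g$ at $0$. Suppose that $f$ is a polynomial of degree $d\ge2$, that the fiber is attracting, and that $\ell<\infty$. Then the basin at infinity is nowhere bulging if $m<d<\ell$, and it is bulging otherwise.

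Our aim is to remove the three hypotheses of this theorem in turn. The main result removes the one on $r$.

\begin{theorem}\label{thm:main}
Let $F$ be as in \eqref{eq:skew}, where $f$ is a polynomial of degree $d\ge2$ and $|g'(0)|<1$. The basin at infinity of $f$ is bulging if and only if one of the following holds:
\begin{enumerate}
\item $m<d$ and $\ell\le d$;
\item $m=d$, and there is $C>0$ such that $c_{jk}=0$ whenever $j>Ck$;
\item $m>d$, and there are $C,c>0$ such that for all $j\ge0$ and $k\ge1$,
\[
|c_{jk}|\le C\exp\bigl(-c\,j\,(j/k)^{\theta}\bigr),\qquad\text{where }\theta\coloneqq\frac{\log d}{\log(m/d)} .
\]
\end{enumerate}
In every other case, the basin is nowhere bulging.
\end{theorem}

If $\ell<\infty$, the conditions on the coefficients in (2) and (3) hold automatically, and we recover Potthink's theorem. For $r(z,w)=wh(z)$ and $m\ge d$, Lemma~\ref{lem:coeff} below turns the criterion into
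\[
\log^+\max_{|z|=R}|h(z)|=O\bigl((\log R)^{\log m/\log d}\bigr)\qquad(R\to\infty).
\]
For instance, the basin is nowhere bulging for $(z^2+we^z,w^m)$, however large $m$ is. It is bulging for $(z^2+e^{zw}-1,w^2)$ and nowhere bulging for $(z^2+e^{zw}-1,w/2)$.

The proof in \cite{Pot26} isolates a dominant monomial of $r$, which need not exist when $\ell=\infty$. We instead apply Harnack's inequality to show that a single Fatou point on the fiber forces a growth bound on $r$. This use of Harnack's inequality is modeled on the work of Bergweiler, Rippon, and Stallard \cite{BRS13} on multiply connected wandering domains.

Next, we drop the assumption that the fiber is attracting. As observed in \cite{PR26}, the question remains meaningful for the one-point compactification even when $0\in\J(g)$.

\begin{theorem}\label{thm:nonattr}
Let $F$ be as in \eqref{eq:skew}, where $f$ is a polynomial of degree $d\ge2$ and $|g'(0)|\ge1$. Let $a(w)$ be the coefficient of $z^d$ in $f(z)+r(z,w)$.
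\begin{enumerate}
\item If $\ell>d$, the basin at infinity is nowhere bulging.
\item If $\ell\le d$ and $0\in\F(g)$, it is bulging.
\item Let $\ell\le d$, let $0\in\J(g)$, and let $g$ be a polynomial. The basin is bulging if $a$ has no zeros, or if $a$ vanishes at exactly one point $\omega$ and
\begin{equation}\label{eq:power}
g(w)=\omega-\omega(1-w/\omega)^\nu
\end{equation}
with $2\le\nu<d$. Otherwise it is nowhere bulging.
\end{enumerate}
\end{theorem}

Thus the basin at infinity is never partially bulging, except possibly when $g$ is transcendental and $0\in\J(g)$. This exception does occur, already for $r(z,w)=w$.

\begin{theorem}\label{thm:example}
Let $b_k\coloneqq4^k+2^k$ and $g(w)\coloneqq(2w+w^4)\prod_{k\ge4}(1-we^{-b_k})$. Then the basin at infinity of $z^2$ is partially bulging for $F(z,w)=(z^2+w,g(w))$.
\end{theorem}

Lastly, we let $f$ be transcendental. A Fatou component $U$ is \emph{escaping} if $f^n\to\infty$ on $U$. One partially bulging wandering domain and one partially bulging Baker domain were constructed in \cite[Section 5]{Pot26}. We find all escaping components for which this is possible. If $U$ is multiply connected, fix $\xi\in U$ and let $d_n$ be the number of zeros of $f$ in $\{|z|<|f^n(\xi)|\}$. By Lemma~\ref{lem:annuli}, a different choice of $\xi$ changes only finitely many $d_n$.

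\begin{theorem}\label{thm:transc}
Let $U$ be an escaping Fatou component of a transcendental entire function $f$, and let $g$ be nonconstant and entire with $g(0)=0$ and $|g'(0)|<1$. There is a perturbation $r$ for which $U$ is partially bulging if and only if
\begin{enumerate}
\item $U$ is simply connected, or
\item $U$ is multiply connected and $d_{n+1}\ge d_n+2$ for infinitely many $n$.
\end{enumerate}
In both cases, $r$ can be chosen of the form $wh(z)$.
\end{theorem}

Both kinds of multiply connected components exist. Baker's function $f(z)=Cz^2\prod_k(1+z/R_k)$ from \cite{Bak76} maps the annulus $\{R_k^2<|z|<R_{k+1}^{1/2}\}$ into the next one for all large $k$. Hence $d_{n+1}=d_n+1$, and the components containing these annuli obey the same dichotomy as the basin at infinity. For $f\circ f$, the corresponding numbers are $d_{2n}d_{2n+1}$, so (2) holds.

Two questions are not settled here. We have no bulging criterion when $\ell\le d$, $g$ is transcendental, and $0\in\J(g)$. Also, Theorem~\ref{thm:transc} does not cover oscillating wandering domains.

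\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects the tools we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:nonattr} in Section~\ref{sec:nonattr}. Section~\ref{sec:example} treats the example of Theorem~\ref{thm:example}, and Section~\ref{sec:transc} contains the proof of Theorem~\ref{thm:transc}.

\subsection*{Notation}
We put $P\coloneqq f+r$ and write $F^n(z,w)=(P_n(z,w),g^n(w))=(z_n,w_n)$. The open disk with center $z$ and radius $t$ is $D(z,t)$, and we abbreviate $D_t\coloneqq D(0,t)$ and $\DD\coloneqq D_1$. Zeros are counted with multiplicity. For a Fatou component $U$ of $f$, the component containing $f^n(U)$ is $U_n$.

\section{Preliminaries}\label{sec:prelim}

A point belongs to $\F(F)$ if it has a neighborhood on which every sequence of iterates has a subsequence that converges locally uniformly, either to a holomorphic map or to $\infty$. For $0\in\F(g)$, the other usual compactifications give the same Fatou set near the fiber \cite[Section 2]{Pot26}. For $0\in\J(g)$, the choice matters. We define
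\[
\B\coloneqq\{z\in\CC\mid F^n\to\infty\text{ uniformly on a neighborhood of }(z,0)\}.
\]

\begin{lemma}\label{lem:B}
The set $\B$ is open and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $f^n(z)\to\infty$, then $(z,0)\in\F(F)$ if and only if $z\in\B$.
\item We have $z\in\B$ if and only if $f(z)\in\B$.
\item If $K\subset\B$ is compact, then $F^n\to\infty$ uniformly on $K\times D_\delta$ for some $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Openness and (c) are immediate. Part (a) holds because no subsequence of iterates has a finite limit at $(z,0)$. For (b), it suffices to see that $F$ maps neighborhoods of $(z,0)$ onto neighborhoods of $(f(z),0)$. Take a small circle around $z$ on which $f\neq f(z)$. By Rouch\'e's Theorem, for all small $w$ the function $P(\cdot,w)$ takes inside this circle every value in a fixed neighborhood of $f(z)$. Since $g$ is open, the claim follows.
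\end{proof}

We use Harnack's inequality in the following form. If $\phi$ is holomorphic with $|\phi|>1$ on $D_s$, and $0<\e<1$, then
\begin{equation}\label{eq:harnack}
(1-\e)\log|\phi(0)|\le\log|\phi(w)|\le(1+\e)\log|\phi(0)|\qquad\text{for }|w|\le\e s/3 .
\end{equation}
By Rouch\'e's Theorem, there is $c_g\in(0,1)$ such that $g(D_t)\supset D(0,c_gt^m)$ for $0<t\le1$. Iterating gives, for these $t$,
\begin{equation}\label{eq:cover}
g^n(D_t)\supset D(0,c_g^nt)\ \text{ if }m=1,\qquad g^n(D_t)\supset D\bigl(0,(c_gt)^{m^n}\bigr)\ \text{ if }m\ge2 .
\end{equation}

Standard facts on the iteration of polynomials can be found in \cite{Mil06}. The remaining results are needed only in Section~\ref{sec:transc}.

\begin{theorem}[Runge, {\cite[p.~460]{EL87}}]\label{thm:runge}
Let $E_n\subset\CC$ be pairwise disjoint compact sets with connected complements and $\min_{E_n}|z|\to\infty$. Given polynomials $\chi_n$ and numbers $\e_n>0$, there is an entire function $h$ with $|h-\chi_n|<\e_n$ on $E_n$ for every $n$.
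\end{theorem}

\begin{theorem}[{\cite{Pom79,BP79,Cow81}}]\label{thm:abel}
If $\phi\colon\DD\to\DD$ is holomorphic and has no fixed point, then $\psi\circ\phi=\psi+1$ for some holomorphic $\psi\colon\DD\to\CC$.
\end{theorem}

\begin{theorem}[Baker \cite{Bak75}; Bergweiler, Rippon, Stallard {\cite[Theorems 1.1, 1.2]{BRS13}}]\label{thm:brs}
Let $f$ be a transcendental entire function with a multiply connected Fatou component $U$. Then $U$ is escaping, and all Fatou components of $f$ are bounded. Moreover, for each $\xi\in U$:
\begin{enumerate}[label=(\alph*)]
\item the limit $u(z)\coloneqq\lim_{n\to\infty}\log|f^n(z)|/\log|f^n(\xi)|$ exists and defines a nonconstant positive harmonic function on $U$;
\item for every open set $D$ with $\xi\in D\subset U$, there is $\alpha>0$ such that for all large $n$,
\[
f^n(D)\supset\{z\mid |f^n(\xi)|^{1-\alpha}<|z|<|f^n(\xi)|^{1+\alpha}\}.
\]
\end{enumerate}
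\end{theorem}

By Harnack's inequality, the convergence in (a) is locally uniform.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section and the next, $f$ is a polynomial of degree $d\ge2$. By Lemma~\ref{lem:B}, the basin at infinity is nowhere bulging exactly when $\B=\emptyset$, and it is bulging as soon as $\B$ contains all points of large modulus.

For $m\ge d$, put $\kappa\coloneqq\log m/\log d\ge1$ and consider the growth condition
\begin{equation}\label{eq:G}
r\text{ is bounded on }\ \Omega_C\coloneqq\bigcup_{t\ge1}\bigl\{|z|\le e^t,\ |w|\le e^{-Ct^\kappa}\bigr\}\ \text{ for some }C>0. \tag{G}
\end{equation}
We first express \eqref{eq:G} through the coefficients, and then prove the two implications of the theorem.

\begin{lemma}\label{lem:coeff}
Condition \eqref{eq:G} is equivalent to condition (2) of Theorem~\ref{thm:main} if $m=d$, and to condition (3) if $m>d$.
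\end{lemma}

\begin{proof}
By Cauchy's estimates, \eqref{eq:G} implies that for some $M,C>0$,
\begin{equation}\label{eq:cauchy}
|c_{jk}|\le M\exp(Ckt^\kappa-jt)\qquad\text{for all }j,k\text{ and all }t\ge1 .
\end{equation}
Conversely, \eqref{eq:cauchy} with $2t$ in place of $t$ gives $|c_{jk}z^jw^k|\le Me^{-j-k}$ on $\Omega_{2^\kappa C+1}$. So \eqref{eq:G} is equivalent to \eqref{eq:cauchy}.

Let $m=d$, so that $\kappa=1$. Letting $t\to\infty$ in \eqref{eq:cauchy} yields (2). Conversely, (2) yields \eqref{eq:cauchy} with $M=1+\sup|c_{jk}|$.

Let $m>d$, so that $\theta=1/(\kappa-1)$. Assume \eqref{eq:cauchy} and put $t\coloneqq(j/(2Ck))^\theta$. If $t\ge1$, we obtain $|c_{jk}|\le Me^{-jt/2}$. If $t<1$, then $|c_{jk}|\le M'e^{-j}\le M'e^{-jt/2}$, where $M'$ bounds $|r|$ on $D_e\times\DD$. This proves (3). Conversely, assume (3). Every $t\ge1$ satisfies $t\le c(j/k)^\theta$ or $j<k(t/c)^{\kappa-1}$. Hence
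\[
jt\le cj(j/k)^\theta+c^{1-\kappa}kt^\kappa,
\]
and \eqref{eq:cauchy} follows.
\end{proof}

The next proof adapts the induction in \cite[Lemma 3.1]{Pot26}.

\begin{lemma}\label{lem:suff}
The basin at infinity is bulging if $\ell\le d$ and $0\in\F(g)$. It is also bulging if $m\ge d$ and \eqref{eq:G} holds.
\end{lemma}

\begin{proof}
In the first case, $P$ is a polynomial of degree $d$ in $z$ whose leading coefficient is nonzero at $w=0$. So there are $\rho,\eta>0$ with $|P(z,w)|\ge2|z|$ for $|z|\ge\rho$ and $|w|\le\eta$. By equicontinuity, there is $\delta>0$ with $|g^n|\le\eta$ on $D_\delta$ for all $n$. Hence $\{|z|>\rho\}\subset\B$.

In the second case, let $|r|\le M$ on $\Omega_C$. Choose $\rho\ge e$ and $A\ge1$ such that
\[
2|z|+M\le|f(z)|\le A|z|^d-M\quad(|z|\ge\rho),\qquad |g(w)|\le A|w|^m\quad(|w|\le1).
\]
Fix $t>\log(A\rho)$, and let $\rho<|z|<e^t/A$ and $|w|<e^{-Ct^\kappa}/A$. We claim that for all $n$,
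\[
|z_n|\ge2^n\rho,\qquad A|z_n|\le e^{td^n},\qquad A|w_n|\le e^{-Ct^\kappa m^n}.
\]
If this holds for $n$, then $(z_n,w_n)\in\Omega_C$, because $(td^n)^\kappa=t^\kappa m^n$. Therefore $|z_{n+1}|\ge2|z_n|$, $A|z_{n+1}|\le(A|z_n|)^d$, and $A|w_{n+1}|\le(A|w_n|)^m$, which completes the induction. As $t$ is arbitrary, $\{|z|>\rho\}\subset\B$.
\end{proof}

We turn to the converse. The next two lemmata do not require the fiber to be attracting.

\begin{lemma}\label{lem:circle}
If $\B\neq\emptyset$, then $\B$ contains circles $\{|z|=\rho\}$ with arbitrarily large $\rho$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a B\"ottcher coordinate, conjugating $f$ to $\zeta\mapsto\zeta^d$ near $\infty$. The set $\B$ is open and forward invariant, so it contains the preimage under $\varphi$ of a sector of an annulus $\{s_1<|\zeta|<s_2\}$. For large $n$, it therefore contains $\varphi^{-1}(\{s_1^{d^n}<|\zeta|<s_2^{d^n}\})$. Since $\varphi(z)/z$ has a finite nonzero limit at $\infty$, these sets contain the required circles.
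\end{proof}

\begin{lemma}\label{lem:nec}
Suppose that $\B\ne\emptyset$. If $m<d$, then $\ell\le d$. If $m\ge d$, then \eqref{eq:G} holds.
\end{lemma}

\begin{proof}
Fix $\e\in(0,1)$ with $(1+\e)^2d<(1-\e)^2(d+1)$. For large $|z|$, we have $d^{-n}\log|f^n(z)|=\log|z|+O(1)$ uniformly in $n$. By Lemma~\ref{lem:circle}, there is thus a circle $S=\{|z|=\rho\}\subset\B$ with $\rho>1$ that surrounds all zeros of all $f^n$ and satisfies
\[
(1-\e)d^n\log\rho\le\log|f^n(z)|\le(1+\e)d^n\log\rho\qquad(z\in S,\ n\ge0).
\]
Put $\alpha\coloneqq(1-\e)^2\log\rho$ and $\beta\coloneqq(1+\e)^2d\log\rho$, so that $\beta<(d+1)\alpha$.

Let $\Lambda\coloneqq1+|g'(0)|$. Choose $\delta\in(0,1)$ such that $F^n\to\infty$ uniformly on $S\times D_\delta$ and $|g(w)|\le\Lambda|w|$ on $D_\delta$. Put $s_n\coloneqq\delta\Lambda^{-n-1}$. On $D_{s_n}$, both $|g^n|$ and $|g^{n+1}|$ are less than $1$. Hence there is $n_0\ge1$ such that $|P_n|>1$ and $|P_{n+1}|>1$ on $S\times D_{s_n}$ for $n\ge n_0$. Applying \eqref{eq:harnack} in the variable $w$, we obtain
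\begin{equation}\label{eq:twosided}
|P_n(z,w)|\ge e^{\alpha d^n},\qquad |P_{n+1}(z,w)|\le e^{\beta d^n}\qquad(z\in S,\ |w|<\e s_n/3).
\end{equation}

Fix such $n$ and $w$. Since $P_n$ has no zeros on $S\times D_{s_n}$, the function $P_n(\cdot,w)$ has as many zeros in $D_\rho$ as $f^n$, namely $d^n$. By Rouch\'e's Theorem and \eqref{eq:twosided}, each $\zeta$ with $|\zeta|<e^{\alpha d^n}$ equals $P_n(z,w)$ for some $z\in D_\rho$. The maximum principle then gives
\[
|P(\zeta,g^n(w))|=|P_{n+1}(z,w)|\le e^{\beta d^n}.
\]
We now use \eqref{eq:cover}, noting that $\Lambda=1$ if $m\ge2$. It provides $C_0>0$ such that for $n\ge n_0$,
\begin{equation}\label{eq:key}
|P|\le e^{\beta d^n}\ \text{ on }\ \bigl\{|z|\le e^{\alpha d^n},\ |w|\le e^{-\tau_n}\bigr\},\qquad
\tau_n\coloneqq\begin{cases}C_0n&\text{if }m=1,\\ C_0m^n&\text{if }m\ge2.\end{cases}
\end{equation}

Let $m<d$. Cauchy's estimates give $|c_{jk}|\le\exp\bigl((\beta-j\alpha)d^n+k\tau_n\bigr)$. For $j\ge d+1$, this tends to $0$ as $n\to\infty$, since $\tau_n=o(d^n)$. Hence $\ell\le d$.

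Let $m\ge d$. On the bidisk in \eqref{eq:key}, the Schwarz Lemma gives
\[
|r(z,w)|=|P(z,w)-P(z,0)|\le2e^{\beta d^n+\tau_n}|w| .
\]
So $|r|\le2$ whenever $|z|\le e^{\alpha d^n}$ and $|w|\le e^{-(\beta+C_0)m^n}$. Given $t\ge1$, take the least $n\ge n_0$ with $\alpha d^n\ge t$. Then $d^n\le C_1t$ with $C_1$ independent of $t$, and so $m^n\le C_1^\kappa t^\kappa$. This proves \eqref{eq:G} with $C=(\beta+C_0)C_1^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If one of (1)--(3) holds, the basin is bulging by Lemmata~\ref{lem:coeff} and~\ref{lem:suff}. If none holds, then $\B=\emptyset$ by Lemmata~\ref{lem:coeff} and~\ref{lem:nec}.
\end{proof}

\section{Non-attracting Fibers}\label{sec:nonattr}

We now prove Theorem~\ref{thm:nonattr}. Here $m=1<d$, so part (1) follows from Lemma~\ref{lem:nec} and part (2) from Lemma~\ref{lem:suff}. Part (3) is the content of the two lemmata below. In both, we assume that $\ell\le d$ and that $g$ is a polynomial with $0\in\J(g)$. This includes $g(w)=\lambda w$ with $|\lambda|>1$. Note that $a(0)\neq0$. When \eqref{eq:power} holds, we use the coordinate $v\coloneqq1-w/\omega$, in which $g$ becomes $v\mapsto v^\nu$ and the fiber is $\{v=1\}$.

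\begin{lemma}
The basin at infinity is bulging if $a$ has no zeros, or if $a$ vanishes only at $\omega$ and \eqref{eq:power} holds with $2\le\nu<d$.
\end{lemma}

\begin{proof}
Let $X\coloneqq\CC$ in the first case and $X\coloneqq\{w\mid|v|\ge1\}$ in the second. Then $X$ is closed, $g(X)\subset X$, and $a$ has no zeros in $X$. So for each $R>0$ there is $\rho(R)>0$ such that $|P(z,w)|\ge2|z|$ whenever $|z|\ge\rho(R)$, $w\in X$, and $|w|\le R$. Choose $R_0>0$ and $\mu>1$ with $|g(w)|\ge\mu|w|$ for $|w|\ge R_0$.

Let $|z|\ge\rho(R_0)$ and $w\in X$. Given $R>R_0$, choose $q$ with $\mu^qR_0>R$, and let $n\ge q$ satisfy $2^{n-q}\rho(R_0)\ge\max\{R,\rho(R)\}$. If $|w_n|\le R$, then $|w_j|\le R_0$ for $j\le n-q$ and $|w_j|\le R$ for $j\le n$. It follows that $|z_n|\ge|z_{n-q}|\ge R$. Thus $F^n\to\infty$ uniformly on $\{|z|\ge\rho(R_0)\}\times X$. This settles the first case.

In the second case, it remains to treat $\frac12\le|v|\le1$. Let $s$ be the order of the zero of $a$. There are $c,C>0$ with
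\[
|P(z,w)|\ge|z|^{d-1}\bigl(c|v|^s|z|-C\bigr)\qquad(|z|\ge1,\ |v|\le1).
\]
Choose $\rho\ge2^s$ with $c2^{-s}\rho\ge C+1$. If $|z_n|\ge\rho^{\nu^n}$, then $|v|^{s\nu^n}|z_n|\ge2^{-s}\rho$, and hence $|z_{n+1}|\ge|z_n|^{d-1}\ge\rho^{\nu^{n+1}}$. So $F^n\to\infty$ uniformly for $|z|\ge\rho$ and $\frac12\le|v|\le1$.
\end{proof}

\begin{lemma}
Suppose that $\B\neq\emptyset$ and $a(\omega)=0$. Then $a$ vanishes only at $\omega$, and \eqref{eq:power} holds with $2\le\nu<d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:circle}, we have $F^n\to\infty$ uniformly on some set $S\times D_\delta$, where $S=\{|z|=\rho\}$ surrounds all zeros of all $f^n$.

Assume first that the backward orbit of $\omega$ under $g$ is infinite. Then it accumulates at every point of $\J(g)$. The disk $D_\delta$ contains a repelling periodic point of $g$, of period $q$ say. Around this point there is a disk $\Delta\subset D_\delta$ with a holomorphic map $\gamma\colon\Delta\to\Delta$ such that $g^q\circ\gamma=\operatorname{id}$. Choose $j$ with $\omega\in g^j(\Delta)$. For $w\in\Delta$, we can write
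\[
F^{nq+j}(\rho,\gamma^n(w))=(\zeta_n(w),g^j(w)).
\]
Since $g^j$ and $g^{j+1}$ are bounded on $\Delta$, both $\zeta_n$ and $P(\zeta_n,g^j)$ tend to $\infty$ uniformly on $\Delta$. So the functions $P(\zeta_n,g^j)/\zeta_n^d$ are holomorphic and zero-free for large $n$. They converge uniformly to $a\circ g^j$, which has an isolated zero in $\Delta$. This contradicts Hurwitz's Theorem.

Hence $\omega$ has a finite backward orbit. As $\omega\ne0$, the degree $\nu$ of $g$ is at least $2$. Such a polynomial has at most one point of $\CC$ with a finite backward orbit, and that point is totally invariant. Together with $g(0)=0$, this gives \eqref{eq:power} and shows that $a$ vanishes nowhere else.

It remains to show that $\nu<d$. The set $W\coloneqq\{w\in D_\delta\mid|v|\le1\}$ is convex and contains $0$, and the $g^n$ are uniformly bounded on it. For large $n$, we thus have $|P_n|>1$ on $S\times W$. So for $w\in W$, the polynomial $P_n(\cdot,w)$ has $d^n$ zeros in $D_\rho$. Its degree is therefore exactly $d^n$, and its leading coefficient is $\prod_{j<n}a(w_j)^{d^{n-1-j}}$. Averaging $d^{-n}\log|P_n(\cdot,w)|$ over $S$ gives
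\[
0<\log\rho+\sum_{j=0}^{n-1}d^{-j-1}\log|a(w_j)| .
\]
Take $w\in W$ with $0<|v|<1$. Then $|a(w_j)|\le C|v|^{\nu^j}$ for some $C>0$. If $\nu\ge d$, the sum tends to $-\infty$, a contradiction.
\end{proof}

\section{Partial Bulging of the Basin at Infinity}\label{sec:example}

Let $F$, $g$, and $b_k$ be as in Theorem~\ref{thm:example}. Far from the origin, both coordinates of $F$ can be small only if $w$ is near a zero of $g$ and $z^2$ is near $-w$. The zeros are placed so that orbits starting in certain annuli never meet this situation.

Call $w$ \emph{regular} if $|w|\ge18$ and $\bigl|\log|w|-b_k\bigr|\ge1$ for all $k\ge4$. For regular $w$, the factors $1-we^{-b_k}$ with $e^{b_k}<|w|$ have modulus at least $1$. The product of the others has modulus at least $1-e^{-1}\sum_{i\ge0}4^{-i}>\frac12$. Hence
\begin{equation}\label{eq:regular}
|g(w)|\ge|w|^4/4\ge|w|^3\qquad\text{for regular }w .
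\end{equation}
Theorem~\ref{thm:example} follows from the next two lemmata.

\begin{lemma}
The set $\B$ contains the annulus $\{z\mid|\log|z|-b_4|<2\}$.
\end{lemma}

\begin{proof}
We first check that $|b_k-2^{-j}b_{k'}|\ge8$ for $j\ge1$ and $k,k'\ge4$. The two numbers are $2^{2k}(1+2^{-k})$ and $2^{2k'-j}(1+2^{-k'})$. If $2k'-j=2k$, then $k'>k$, and they differ by at least $2^{k-1}$. Otherwise they differ by at least $4^{k-1}$. Now let
\[
\Sigma\coloneqq\bigcup_{k\ge4}\bigcup_{j\ge0}\{x\in\RR\mid|x-2^jb_k|\le3\cdot2^j-1\}.
\]
Every $x\in\Sigma$ then satisfies
\begin{equation}\label{eq:sigma}
x\ge270,\qquad[2x-1,2x+1]\subset\Sigma,\qquad|2x-b_k|\ge10\ \text{ for all }k\ge4 .
\end{equation}
Define
\[
Z\coloneqq\{(z,w)\mid\log|z|\in\Sigma\},\qquad E\coloneqq\{(z,w)\mid|w|\ge\max\{2|z|^2,18\}\},
\]
and $N(z,w)\coloneqq\max\{|z|^2,|w|\}$. We claim that $F$ maps $Z\cup E$ into itself and that $N\circ F\ge N^2/4$ there. Since $N\ge18$ on $Z\cup E$, this gives $F^n\to\infty$ uniformly on $Z\cup E$, which proves the lemma.

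Let $(z,w)\in Z\cup E$. If $|w|\le|z|^2/2$, then $(z,w)\in Z$ and $|z_1|/|z|^2\in[\frac12,\frac32]$. So $(z_1,w_1)\in Z$ by \eqref{eq:sigma}, and $|z_1|^2\ge N^2/4$.

Now let $|w|>|z|^2/2$, which implies $|w|\ge18$. If $w$ is regular, then $|z_1|\le3|w|$, and \eqref{eq:regular} gives $|w_1|\ge18|w|^2\ge2|z_1|^2$. So $(z_1,w_1)\in E$, and $|w_1|\ge N^2/4$.

If $w$ is not regular, then $\bigl|\log|w|-b_k\bigr|<1$ for some $k$. In this case $|w|\ge2|z|^2$: on $E$ this holds by definition, and on $Z$ it follows from $|w|>|z|^2/2$ and the last property in \eqref{eq:sigma}. Thus $|z_1|/|w|\in[\frac12,\frac32]$ and $\bigl|\log|z_1|-b_k\bigr|<2$. So $(z_1,w_1)\in Z$, and $|z_1|^2\ge N^2/4$.
\end{proof}

\begin{lemma}
The annulus $K\coloneqq\{z\mid3\le\log|z|\le6\}$ is not contained in $\B$.
\end{lemma}

\begin{proof}
Since $g'(0)=2$, we have $g(D_\delta)\supset D_\delta$ for all small $\delta\in(0,1)$. Fix such a $\delta$. By Lemma~\ref{lem:B}(c), it suffices to find a point of $K\times D_\delta$ whose orbit lands on the fixed point $(0,0)$.

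Each interval $[t,10t]$ with $t\ge18$ contains a regular number $s$. By \eqref{eq:regular} and Rouch\'e's Theorem, $g$ takes every value of modulus less than $s^4/4$ as often in $D_s$ as it takes the value $0$. Hence $g$ takes every value infinitely often. Moreover, there is $R_1\ge e$ such that every $\omega\in\CC$ has a preimage of modulus at most $\max\{R_1,|\omega|^{1/3}\}$.

By Montel's Theorem, the increasing union $\bigcup_ng^n(D_\delta)$ omits at most one point. It therefore contains a preimage of every point, and so it equals $\CC$. Choose $q$ with $g^q(D_\delta)\supset\overline{D_{R_1}}$, and choose $R_2$ with $g^q(D_\delta)\subset D_{R_2}$.

Put $i_k\coloneqq\lceil\log_3b_k\rceil+q$. By the above, $\omega_0\coloneqq e^{b_k}$ has a backward orbit $(\omega_i)$, with $g(\omega_{i+1})=\omega_i$, such that
\[
\log|\omega_i|\le\max\{\log R_2,3^{-i}b_k\}\ \text{ for all }i,\qquad\omega_i\in D_\delta\ \text{ for }i\ge i_k .
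\]
Let $x_i\coloneqq2^{-i-1}b_k$. As $k\to\infty$, both $2^{-i_k}b_k$ and $2k-i_k$ tend to $\infty$. So we can fix $k$ with $i_k\le2k-3$ and
\begin{equation}\label{eq:omega}
\log|\omega_{i+1}|\le x_i-2\qquad(0\le i<2k-3).
\end{equation}
Indeed, for $i<i_k$ the number $x_i$ is large and $3^{-i-1}b_k\le\frac23x_i$. For the other $i$, we have $|\omega_{i+1}|<1$ and $x_i\ge8$.

Choose $\zeta_i$ with $\zeta_0^2=-\omega_0$ and $\zeta_{i+1}^2=\zeta_i-\omega_{i+1}$. Then $F(\zeta_{i+1},\omega_{i+1})=(\zeta_i,\omega_i)$ and $F(\zeta_0,\omega_0)=(0,0)$. We have $\log|\zeta_0|=x_0$. If $i<2k-3$ and $\bigl|\log|\zeta_i|-x_i\bigr|\le1$, then $|\omega_{i+1}|\le|\zeta_i|/2$ by \eqref{eq:omega}, and so
\[
\bigl|\log|\zeta_{i+1}|-x_{i+1}\bigr|\le\tfrac12(1+\log2)\le1 .
\]
Since $x_{2k-3}\in[4,5]$, the point $(\zeta_{2k-3},\omega_{2k-3})$ lies in $K\times D_\delta$.
\end{proof}

\section{Transcendental Fiber Maps}\label{sec:transc}

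Let $f$, $g$, and $U$ be as in Theorem~\ref{thm:transc}. That theorem is the combination of Lemmata~\ref{lem:simply}, \ref{lem:rigid}, and~\ref{lem:flexible}. All radii $\delta$ below are taken so small that $\delta<1$ and $|g(w)|\le|w|$ on $D_\delta$.

We start with simply connected components. As in \cite{PR26} and \cite[Section 5]{Pot26}, the perturbation comes from Runge's Theorem.

\begin{lemma}\label{lem:simply}
If $U$ is simply connected, then it is partially bulging for some perturbation $wh(z)$.
\end{lemma}

\begin{proof}
Every $U_n$ is simply connected. Otherwise $U$ would be bounded by Theorem~\ref{thm:brs}, so $f^n\colon U\to U_n$ would be proper, contradicting the Riemann--Hurwitz formula.

Take a closed disk $\overline D=\overline{D(\xi,3s)}\subset U$. Let $E_n\subset U_n$ be the union of $f^n(\overline D)$ and the bounded components of its complement. A disk $D_R$ that meets $\J(f)$ is not contained in $E_n$, and for large $n$ it misses $\partial E_n\subset f^n(\overline D)$. Hence $\min_{E_n}|z|\to\infty$.

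The sets $E_n$ are pairwise disjoint if $s$ is small. This is clear if $U$ is wandering. Otherwise, let $U_0,\dots,U_{N+p-1}$ be distinct and $U_{N+p}=U_N$. For $N\le i<N+p$, Theorem~\ref{thm:abel} gives a holomorphic function $\psi_i$ on $U_i$ with $\psi_i\circ f^p=\psi_i+1$ and $\psi_i(f^i(\xi))=0$. For small $s$, we have $|\psi_i\circ f^i|<\frac12$ on $\overline D$. By the maximum principle, $|\psi_i-q|<\frac12$ on $E_{i+qp}$ for all $q\ge0$, which gives disjointness.

Let $K_n\coloneqq f^n\bigl(\overline{D(\xi,(2-2^{-n})s)}\bigr)$. Since $f(K_n)$ lies in the interior of $K_{n+1}$, there is $\e_n\in(0,1)$ with $f(K_n)+D_{\e_n}\subset K_{n+1}$. By the maximum principle, there are $q_n$ and $R_n$ with
\[
|q_n-\xi|=2s,\qquad\max_{K_n}|z|<R_n<|f^n(q_n)| .
\]
Choose a closed disk $\Delta_n\subset E_n\cap\{|z|>R_n\}$ centered at $f^n(q_n)$.

We define points $\omega_n$ and polynomials $\chi_n(z)=(z/R_n)^{N_n}$ inductively. Given $\chi_0,\dots,\chi_{n-1}$, consider all perturbations $wh(z)$ with $|h-\chi_j|\le1$ on $E_j$ for $j<n$. These functions $h$ are uniformly bounded on $E_0\cup\dots\cup E_{n-1}$, and $f^j(q_n)$ is an interior point of $E_j$. So there is $\omega_n$ with $|\omega_n|<1/(n+1)$ and $g^n(\omega_n)\ne0$ such that $P_n(q_n,\omega_n)\in\Delta_n$ for all of them. Now take $N_n$ so large that
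\[
|\chi_n|<\e_n/2\ \text{ on }K_n,\qquad |g^n(\omega_n)|(|\chi_n|-1)-|f|>|f^{n+1}(q_n)|^2\ \text{ on }\Delta_n .
\]

Theorem~\ref{thm:runge} gives an entire $h$ with $|h-\chi_n|<\e_n/2$ on $E_n$ for all $n$. Then $F(K_n\times D_\delta)\subset K_{n+1}\times D_\delta$, so $\xi\in\B$. On the other hand,
\[
|P_{n+1}(q_n,\omega_n)|>|P_{n+1}(q_n,0)|^2\qquad\text{and}\qquad\omega_n\to0 .
\]
If the circle $\{|z-\xi|=2s\}$ were contained in $\B$, this would contradict Lemma~\ref{lem:B}(c) and \eqref{eq:harnack}.
\end{proof}

From now on, $U$ is multiply connected. Fix $\xi\in U$, let $u$ be as in Theorem~\ref{thm:brs}, and put $L_n\coloneqq\log|f^n(\xi)|$. The set $I\coloneqq u(U)\subset(0,\infty)$ is an open interval containing $1$. For $J\subset I$ and large $n$, let
\[
A_n(J)\coloneqq\{z\mid\log|z|/L_n\in J\},\qquad A_n(t)\coloneqq A_n(\{t\}),\qquad\mu_n\coloneqq d_nL_n/L_{n+1}.
\]
We call $J$ \emph{admissible} if it is a bounded open interval with $1\in J$ and $\overline J\subset I$. The next lemma is a variant of the estimates in \cite[Section 3]{BRS13}.

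\begin{lemma}\label{lem:annuli}
Let $J$ be admissible and let $J_0\subset J$ be compact.
\begin{enumerate}[label=(\alph*)]
\item We have $\log|f(z)|/L_{n+1}-\log|z|/L_n\to0$ uniformly for $z\in A_n(J)$. In particular, $|f|>1$ on $A_n(J)$ for large $n$.
\item We have $L_{n+1}/L_n\to\infty$ and $\mu_n\to1$.
\item There is $C>0$ such that the following holds for large $n$. Let $Q$ be entire, with $|Q|>1$ on $A_n(J)$ and with $d_n$ zeros inside the circle $A_n(1)$. If $z,z'\in A_n(J_0)$ and $\log|Q(z')|\le2L_{n+1}$, then
\[
\left|\frac{\log|Q(z)/Q(z')|}{L_{n+1}}-\mu_n\frac{\log|z/z'|}{L_n}\right|\le\frac{C}{L_n}.
\]
\item We have $\mu_j\cdots\mu_n\to1$ as $j\to\infty$, uniformly in $n\ge j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $t\in\overline J$, apply Theorem~\ref{thm:brs}(b) at a point of $u^{-1}(t)$. By compactness of $\overline J$, there is a compact set $K\subset U$ with $A_n(J)\subset f^n(K)$ for large $n$. Since $\log|f^n|/L_n\to u$ uniformly on $K$, (a) follows.

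By (a), $L_{n+1}\sim\log\max_{A_n(1)}|f|$. As $f$ is transcendental, $L_{n+1}/L_n\to\infty$. For $t\in J\setminus\{1\}$, the means of $\log|f|$ over $A_n(t)$ and $A_n(1)$ differ by $d_n(t-1)L_n$, by Jensen's formula. With (a), this gives $\mu_n\to1$.

For (c), let $H(\rho)$ be the mean of $\log|Q|$ over $\{|z|=\rho\}$, and let $\eta\coloneqq\operatorname{dist}(J_0,\partial J)$. For $z\in A_n(J_0)$, apply \eqref{eq:harnack} to $\zeta\mapsto Q(ze^\zeta)$ on $D_{\eta L_n}$ and average over $\zeta\in[-i\pi,i\pi]$. This gives $H(|z|)=(1+O(1/L_n))\log|Q(z)|$. By Jensen's formula, $H(|z|)-H(|z'|)=d_n\log|z/z'|$. So both means are $O(L_{n+1})$, and (c) follows.

For (d), take $z^*\in U$ with $u(z^*)\in J\setminus\{1\}$. The numbers $s_n\coloneqq\log|f^n(z^*)/f^n(\xi)|/L_n$ converge to $u(z^*)-1\ne0$. Part (c), with $Q=f$ and a suitable $J_0$, gives $\mu_n=(s_{n+1}/s_n)(1+O(1/L_n))$. Since $\sum1/L_n$ converges by (b), we obtain (d).
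\end{proof}

We next give sufficient conditions, and then a necessary condition, for a point of $U$ to lie in $\B$.

\begin{lemma}\label{lem:spread}
Let $J$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item If $\xi\in\B$ and $|P|>1$ on $A_n(J)\times g^n(D_\delta)$ for some $\delta>0$ and all large $n$, then $u^{-1}(J)\subset\B$.
\item If $|r|\le|f|/2$ on $A_n(J)\times\DD$ for all large $n$, then $\xi\in\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t=u(z^*)\in J$. Choose $\e\in(0,1)$ and a compact set $J_0\subset J$ containing the $2\e$-neighborhoods of $1$ and $t$. Put $z_n'\coloneqq P_n(\xi,w)$. By \eqref{eq:harnack}, after shrinking $\delta$, we have $\bigl|\log|z_n'|/L_n-1\bigr|\le\e$ for $w\in D_\delta$ and large $n$. As $g^n(D_\delta)$ is connected and contains $0$, the function $P(\cdot,w_n)$ has $d_n$ zeros inside $A_n(1)$.

Put $s_n\coloneqq\log|z_n/z_n'|/L_n$. Let $N$ be large, and suppose that $|s_j-(t-1)|<\e$ for $N\le j\le n$. For these $j$, we have $z_j,z_j'\in A_j(J_0)$, so Lemma~\ref{lem:annuli}(c) gives $|s_{j+1}-\mu_js_j|\le C/L_j$. By Lemma~\ref{lem:annuli}(d),
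\[
|s_{n+1}-\mu_N\cdots\mu_ns_N|\le2C\sum_{j\ge N}1/L_j .
\]
Hence, if $N$ is large enough, the inequality $|s_N-(t-1)|<\e/2$ implies by induction that $|s_n-(t-1)|<\e$ for all $n\ge N$. For large $N$, this inequality holds at $(z^*,0)$, and so on a neighborhood of that point. There $z_n\in A_n(J_0)$ for all $n\ge N$. Thus $z^*\in\B$.

(b) Use the same induction with $z^*=\xi$ and $z_n'\coloneqq f^n(\xi)$, applying Lemma~\ref{lem:annuli}(c) to $Q=f$. As long as $z_j\in A_j(J_0)$, the numbers $\log|z_{j+1}|$ and $\log|f(z_j)|$ differ by at most $\log2$. This only increases $C$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $z^*\in U\cap\B$ and $t\coloneqq u(z^*)$. Then there is $\delta>0$ such that $\log|P|\ge tL_{n+1}/2$ on $A_n(t)\times g^n(D_\delta)$ for all large $n$.
\end{lemma}

\begin{proof}
Take a disk $D$ around $z^*$ with $\overline D\subset U\cap\B$. By Theorem~\ref{thm:brs}(b), there is $\alpha\in(0,t/4)$ such that $A\coloneqq A_N([t-\alpha,t+\alpha])\subset f^N(D)\subset\B$ for large $N$. Since $\log|f^n|/L_n\to u$ uniformly on $D$, we can fix $N$ so that, in addition, $\log|f^k(z)|/L_{N+k}$ and $\log|z|/L_N$ differ by less than $\alpha/4$ for all $z\in A$ and $k\ge0$. By Lemma~\ref{lem:B}(c) and \eqref{eq:harnack}, there is $\delta>0$ such that for large $k$,
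\[
\left|\frac{\log|P_k(z,w)|}{L_{N+k}}-\frac{\log|z|}{L_N}\right|<\frac\alpha2\qquad(z\in A,\ w\in D_\delta).
\]
So $P_k(\cdot,w)$ maps the two boundary circles of $A$ to different sides of the circle $A_{N+k}(t)$. The part of this circle covered by $P_k(A,w)$ is therefore nonempty, closed, and relatively open, and hence it is the whole circle. Writing $\zeta\in A_{N+k}(t)$ as $P_k(z,w)$ with $z\in A$, we find
\[
\log|P(\zeta,g^k(w))|=\log|P_{k+1}(z,w)|\ge(t-2\alpha)L_{N+k+1}.
\]
The lemma follows, since $g^{N+k}(D_\delta)\subset g^k(D_\delta)$.
\end{proof}

It remains to study the zeros of $P(\cdot,w)$ between consecutive annuli. A single zero depends holomorphically on $w$, so Harnack's inequality controls its modulus. Two zeros can move far apart.

\begin{lemma}\label{lem:rigid}
If $d_{n+1}\le d_n+1$ for all large $n$, then $U$ is not partially bulging for any perturbation.
\end{lemma}

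\begin{proof}
Suppose that $U\cap\B\neq\emptyset$, and take the base point $\xi$ in this set. Let $J=(\alpha,\beta)$ be admissible, and choose $\alpha'<\alpha$ and $\beta'>\beta$ in $I$. Let $\delta$ be given by Lemma~\ref{lem:level} for $z^*=\xi$. For large $n$ and $w\in D_\delta$, consider $Q_w\coloneqq P(\cdot,g^{n+1}(w))$ on the annulus $G_n\coloneqq\{z\mid L_n\le\log|z|\le L_{n+1}\}$. We have
\begin{equation}\label{eq:boundary}
\log|Q_w|\ge L_{n+1}/2\ \text{ on }A_n(1),\qquad\log|Q_w|\ge L_{n+2}/2\ \text{ on }A_{n+1}(1).
\end{equation}
So $Q_w$ has $d_{n+1}-d_n\le1$ zeros in $G_n$. If it has none, then $|Q_w|>1$ on $G_n$ by the minimum principle.

Otherwise, its zero $\zeta(w)$ is holomorphic on $D_\delta$ and satisfies $|\zeta|>1$. By Lemma~\ref{lem:annuli}(a), $\beta'L_n<\log|\zeta(0)|<\alpha'L_{n+1}$. By \eqref{eq:harnack}, there is $\delta'\in(0,\delta)$, independent of $n$, such that for large $n$,
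\[
\beta L_n+1\le\log|\zeta(w)|\le\alpha L_{n+1}-1\qquad(w\in D_{\delta'}).
\]
Hence $|1-z/\zeta(w)|\ge\frac12$ on $A_n(J)\cup A_{n+1}(J)$. The function $Q_w(z)/(1-z/\zeta(w))$ has no zeros in $G_n$. By \eqref{eq:boundary} and Lemma~\ref{lem:annuli}(b), its modulus exceeds $2$ on $\partial G_n$, and hence on $G_n$.

In both cases, $|Q_w|>1$ on $G_n\cap(A_n(J)\cup A_{n+1}(J))$ for $w\in D_{\delta'}$. For large $n$, we have $A_n(J)\subset G_{n-1}\cup G_n$, so $|P|>1$ on $A_n(J)\times g^{n+1}(D_{\delta'})$. Since $g(D_{\delta'})$ contains a disk around $0$, Lemma~\ref{lem:spread}(a) gives $u^{-1}(J)\subset\B$. The admissible intervals exhaust $I$, so $U\subset\B$.
\end{proof}

\begin{lemma}\label{lem:flexible}
If $d_{n+1}\ge d_n+2$ for infinitely many $n$, then $U$ is partially bulging for some perturbation $wh(z)$.
\end{lemma}

\begin{proof}
Fix $\alpha'<\alpha<1<\beta<\beta'$ in $I$. By Lemma~\ref{lem:annuli}(a), there is an infinite set $\mathcal N$ of large integers $n$ for which $f$ has two zeros $p_n,q_n$, equal only if the zero is multiple, in $\{\beta'L_n<\log|z|<\alpha'L_{n+1}\}$. For $n\in\mathcal N$, define
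\[
T_n(z)\coloneqq\frac{\lambda_nz}{(z-p_n)(z-q_n)},\qquad\lambda_n\coloneqq\min\bigl\{|p_nq_n|e^{-\beta L_n},\,e^{\alpha L_{n+1}}\bigr\},
\]
and put $T_n\coloneqq0$ for $n\notin\mathcal N$. Writing $\asymp$ for equality up to a factor in $[\frac14,4]$, we have for $n\in\mathcal N$,
\begin{align}
|T_n(z)|&\asymp\lambda_n|z|/|p_nq_n|\le|z|e^{-\beta L_n}&&\text{if }\log|z|\le\beta'L_n-1,\label{eq:inner}\\
|T_n(z)|&\asymp\lambda_n/|z|\le e^{\alpha L_{n+1}}/|z|&&\text{if }\log|z|\ge\alpha'L_{n+1}+1.\label{eq:outer}
\end{align}
By \eqref{eq:inner}, the series $T\coloneqq\sum_nT_n$ defines a meromorphic function, and $h\coloneqq fT$ is entire. For the perturbation $wh(z)$, we have $P=f\cdot(1+wT)$.

Let $z\in A_n(t)$, with $t$ in a compact subset of $(\alpha',\beta')$. We estimate $T_j$ by \eqref{eq:inner} for $j\ge n$ and by \eqref{eq:outer} for $j<n$. Since $L_{n+1}/L_n\to\infty$, we obtain, uniformly as $n\to\infty$,
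\[
T=T_{n-1}+T_n+o(1),\qquad|T_{n-1}|\le4e^{(\alpha-t)L_n},\qquad|T_n|\le4e^{(t-\beta)L_n}.
\]
So $\sup_{A_n(J)}|T|\to0$ for every admissible $J$ with $\overline J\subset(\alpha,\beta)$. By Lemma~\ref{lem:spread}(b), $\xi\in\B$.

If $\lambda_n=|p_nq_n|e^{-\beta L_n}$ for infinitely many $n\in\mathcal N$, fix $t\in(\beta,\beta')$ and use \eqref{eq:inner} for $T_n$. Otherwise, fix $t\in(\alpha',\alpha)$ and use \eqref{eq:outer} for $T_{n-1}$. In either case, there is $\eta>0$ such that $|T|\ge e^{\eta L_n}$ on $A_n(t)$ for infinitely many $n$. For these $n$ and $z\in A_n(t)$, the point $w\coloneqq-1/T(z)$ satisfies $P(z,w)=0$ and $|w|\le e^{-\eta L_n}$. As $L_n$ grows faster than every geometric sequence, \eqref{eq:cover} shows that, for any fixed $\delta>0$, we have $w\in g^n(D_\delta)$ once $n$ is large. By Lemma~\ref{lem:level}, the nonempty set $u^{-1}(t)$ is disjoint from $\B$. Hence $U$ is partially bulging.
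\end{proof}

\end{document}
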